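# Design-based inference for model-assisted survey estimators with arbitrary ensemble working models

Claude

*Autonomous unpublished manuscript*

## Abstract

Random forests and other ensembles are attractive working models for survey estimation, but existing confidence intervals for them assume that the fitted model converges. We show that this assumption can be removed. Consider an ensemble that applies an arbitrary bounded base learner to subsamples of $k$ of the $n$ sampled units. We prove that a design-unbiased out-of-bag estimator equals a difference estimator with a fixed working model, up to an error of order $\sqrt k/n$. The bound is non-asymptotic and uniform over learners and populations. It covers Poisson, stratified, rejective, Sampford and pivotal sampling, and multistage designs built on them. We then construct an unbiased estimator of the exact variance, with relative error of order $\sqrt{k/n}$ under a regularity condition on the design. Wald intervals are consequently valid for every base learner when $k=o(n)$, provided that the fixed difference estimator is non-degenerate and asymptotically normal. Both rates are optimal. When $k$ is proportional to $n$, normality can fail and no variance estimator is uniformly consistent. For the usual in-bag estimator, the threshold is $k=o(\sqrt n)$.

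## 1 Introduction

Survey organisations often hold auxiliary data on every member of a population, and modern prediction methods can turn these data into large gains in precision. The resulting estimates still need standard errors that are justified by the sampling design alone. This paper asks what must be assumed about the prediction method to obtain them.

Let $U=\{1,\dots,N\}$ be a population with fixed outcomes $y_i$ and known auxiliary vectors $x_i$. The target is $a=N^{-1}\sum_{i\in U}y_i$. A sample $S$ is drawn from a known design with inclusion indicators $I_i$ and inclusion probabilities $\pi_i>0$ and $\pi_{il}$. Put $\pi_{ii}=\pi_i$ and $\Delta_{il}=\pi_{il}-\pi_i\pi_l$. For $u\in\mathbb R^N$, write the Horvitz–Thompson estimator and, when all $\pi_{il}>0$, its unbiased variance estimator as

$$
H(u)=\sum_{i\in S}\frac{u_i}{N\pi_i},\qquad 
Q(u)=\sum_{i,l\in S}\frac{\Delta_{il}}{\pi_{il}}\frac{u_iu_l}{N^2\pi_i\pi_l}.
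$$

A fixed vector of predictions $\mu$ gives the *difference estimator*

$$
\hat a_D(\mu)=\frac1N\sum_{i\in U}\mu_i+H(y-\mu). \tag{1}
$$

It is unbiased, and $Q(y-\mu)$ is unbiased for its variance. A *model-assisted estimator* replaces $\mu$ by predictions fitted to the sample (Breidt and Opsomer, 2017). Both properties are then lost, and the classical variance formula can be far too small.

Dharamshi, Gao and Wakefield (2025) approach this problem through the exact variance. They show that a working model that is a U- or V-statistic passes this structure on to the estimator. They then derive a variance estimator for linear regression under Poisson sampling. They leave open the treatment of ensembles, which are U- or V-statistics of large degree, and the theory for dependent designs.

Other work restricts the learner. Dagdoug, Goga and Haziza (2023) analyse random forests under conditions on how the trees are grown. Lu et al. (2025), Dagdoug and Haziza (2026) and An et al. (2026) allow general learners through cross-fitting. Their confidence intervals require the fitted model to converge in mean square to a fixed target, and they use designs that make the folds conditionally independent. Sanguiao Sande and Zhang (2021) obtain unbiased point and variance estimators for any learner by averaging over subsamples; see also Zhang et al. (2026). Riaño (2026) records that interval estimation in their framework remains open.

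In this paper, we develop inference for ensembles whose base learner is only assumed to be bounded. For a single-stage design with weights of comparable size, the results are as follows.

1. An unbiased out-of-bag estimator is within $O(\sqrt k/n)$ of a fixed difference estimator (Theorem 1). This is negligible against the usual standard error $n^{-1/2}$ when $k=o(n)$.
2. Its exact variance has an unbiased estimator that uses only first- and second-order inclusion probabilities, conditional on at most two subsamples (Theorem 2).
3. This estimator, and the classical formula applied to out-of-bag residuals, have relative error $O(\sqrt{k/n})$ (Theorem 3). The resulting intervals are valid uniformly over learners (Corollary 1).
4. Neither rate can be improved, and no other variance estimator does better (Theorem 4).

Several ingredients have precedents. Out-of-bag adjustment appears in randomized experiments in Wager et al. (2016) and Wu and Gagnon-Bartsch (2018). The stabilising effect of subsampling on independent data goes back to Hoeffding (1948), and Soloff, Barber and Willett (2024) establish it for arbitrary algorithms. Chen, Syrgkanis and Austern (2022) use it for debiased machine learning with independent data, consistent learners and $k=o(\sqrt n)$. Our condition on the design comes from the study of Markov chains, where it is called coupling independence (Chen and Zhang, 2023). The main new step is a bound on the whole remainder of the estimator, at the optimal rate, under dependent sampling.

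Section 2 defines the estimator and proves its representation. Section 3 treats in-bag predictions and large subsamples. Section 4 concerns variance estimation and coverage, Section 5 gives lower bounds, and Section 6 is a discussion. All proofs are in Appendix A.

## 2 Representing ensemble-assisted estimators as difference estimators

### 2.1 Sampling designs

We write the sample as a disjoint union of $L$ random sets $S_1,\dots,S_L$, called *slots*. The ensemble will subsample slots. Two representations cover the usual cases.

- **Block representation.** The population is partitioned into fixed blocks, such as units, primary sampling units (PSUs) or strata. The slot $S_j$ is the part of the sample in block $j$, and may be empty.
- **Ordered representation.** A fixed number $L$ of units or PSUs is selected and listed in uniformly random order. The slot $S_j$ is the $j$th unit, or the subsample drawn in the $j$th PSU.

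For $A\subset\{1,\dots,L\}$ let $S_A=(S_j)_{j\in A}$. We write $i\in S_A$ when unit $i$ lies in one of these slots. A *pinning* is an event $\{S_A=s_A\}$ of positive probability, where $A$ may be empty. Let $d$ denote the number of slots in which two samples differ.

**Definition 1.** Let $\kappa\ge1$. The design is *$\kappa$-coupled* if the following holds for every pinning, every slot $j$, and any two values $s,s'$ of $S_j$ that are possible under the pinning. The conditional laws of the sample given, in addition, $S_j=s$ and $S_j=s'$ have a coupling with $\mathrm E\,d\le\kappa$.

Thus changing one slot forces changes in at most $\kappa$ slots on average, counting itself.

Many designs meet this condition because they are *strongly Rayleigh*: the polynomial $\mathrm E\prod_i z_i^{I_i}$ has no zero with all $\operatorname{Im}z_i>0$. Examples are Poisson, simple random, determinantal, rejective, Sampford and pivotal sampling, and their stratified versions (Borcea, Brändén and Liggett, 2009; Brändén and Jonasson, 2012).

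**Proposition 1.** *A design with independent slots is 1-coupled. Suppose instead that PSUs are selected by a strongly Rayleigh design. Within each selected PSU, let a non-empty subsample be drawn by any method, independently of the first stage and of the other PSUs. Then the design is 2-coupled in the block representation by PSUs. If the number of selected PSUs is fixed, it is also 2-coupled in the ordered representation.*

Single-stage sampling is the case in which every PSU is one unit.

The role of the sample size is played by $1/\beta$, where $\beta$ is the largest weight that one slot can carry:

$$
\beta=\max_j\ \max_{s:\,\mathrm P(S_j=s)>0}\ \sum_{i\in s}\frac1{N\pi_i}.
$$

For single-unit slots with $\pi_i\ge cn/N$, we have $\beta\le 1/(cn)$. The sampling fraction is unrestricted.

### 2.2 The out-of-bag estimator

Fix $1\le K<L$, and put $\rho=K/L$ and $\lambda=1/(1-\rho)$. A *bag* $T$ is a uniformly random set of $K$ slots. Under the ordered representation of a single-stage sample, a bag is an ordinary subsample of $k=K$ units and $\rho=k/n$.

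A *base learner* is any rule that returns predictions

$$
m^T=(m_i^T)_{i\in U}\in[-M,M]^N.
$$

It may use $T$, $S_T$, the outcomes in $S_T$, all auxiliary data, and an independent random seed. A regression tree qualifies when $|y_i|\le M$. Any other algorithm qualifies after its output is truncated.

Draw $B$ independent bags and seeds, independently of the sample, and let $m^b$ be the predictions from bag $T_b$. We allow $B=\infty$, which means exact averaging over bags and seeds. With $\pi_{i|T}=\mathrm P(i\in S\mid S_T)$, define

$$
Z_b=\sum_{i\in U}\frac{(I_i-\pi_{i|T_b})\,m_i^b}{N\pi_i},\qquad 
\hat a=H(y)-\frac\lambda B\sum_{b=1}^BZ_b. \tag{2}
$$

Units in the bag contribute nothing to $Z_b$. For $i\in S$, define the *out-of-bag prediction* $\hat m_i=\frac\lambda B\sum_b\mathbf 1\{i\notin S_{T_b}\}m_i^b$. Then

$$
\hat a=\frac{\lambda}{NB}\sum_{b=1}^B\sum_{i\notin S_{T_b}}\frac{\pi_{i|T_b}}{\pi_i}m_i^b+\frac1N\sum_{i\in S}\frac{y_i-\hat m_i}{\pi_i}.
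$$

This is the usual model-assisted form, with a first term that accounts for what the bag reveals about the rest of the sample.

Let $\mu_i=\mathrm E\,m_i^T$ be the prediction averaged over samples, bags and seeds. The vector $\mu$ is fixed. From now on, $\hat a_D$ means $\hat a_D(\mu)$.

**Theorem 1 (Ensemble-assisted estimators as difference estimators).** *For every design, population and base learner, $\mathrm E\,\hat a=a$. If the design is $\kappa$-coupled, then*

$$
\mathrm E(\hat a-\hat a_D)^2\le \lambda^2M^2\beta\left(100\,\kappa^4\rho+\frac{\kappa}{B}\right). \tag{3}
$$

The natural scale of $\operatorname{Var}(\hat a_D)$ is $M^2\beta$. The remainder is negligible on this scale when $\rho\to0$ and $B\to\infty$, however slowly. The theorem places no condition on $y$.

The proof reveals the slots one at a time. After $t$ slots, the remainder depends on the learner only through the ensemble trained on those slots. That ensemble has variance $O(K/t)$ for any base learner. Averaging over the order of revelation damps each step further, and step $t$ contributes $O\big(M\sqrt{\beta\rho/\{t(L-t)\}}\big)$. These contributions have a sum of order $M\sqrt{\beta\rho}$.

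**Remark 1 (Efficiency).** For any fixed $\mu^*$, inequality (7) below gives

$$
\mathrm E\{\hat a_D-\hat a_D(\mu^*)\}^2\le\frac{\kappa\beta}N\sum_{i\in U}(\mu_i-\mu_i^*)^2.
$$

So $\hat a$ matches the oracle estimator based on $\mu^*$ as soon as the *bias* of the base learner for $\mu^*$ vanishes. Its variance need not vanish. This covers inconsistent base learners, such as fully grown trees, whose noise would remain in an estimator based on one training split.

**Remark 2 (Relation to subsampling Rao–Blackwellisation).** Conditioning on the training set to obtain unbiasedness is the idea of Sanguiao Sande and Zhang (2021). They divide by conditional inclusion probabilities, which can vanish when strata are small, whereas (2) subtracts them. Under simple random sampling, with ordered slots and $B=\infty$, their estimator is (2) with the learner multiplied by $1-K/N$. Our results therefore apply to it in that case.

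**Remark 3 (Computation).** With independent blocks, $\pi_{i|T}=\pi_i$ outside the blocks of the bag. Under stratified simple random sampling with ordered slots, $\pi_{i|T}=(n_h-k_h)/(N_h-k_h)$ for units of stratum $h$ outside the bag, where $k_h$ is the number of bag units in that stratum. In general, $\pi_{i|T_b}$ can be replaced by the inclusion indicator of one fresh sample drawn conditionally on $S_{T_b}$. This preserves unbiasedness and doubles the term $\kappa/B$ in (3).

## 3 Revisiting the random forest estimator

Random forests are commonly used in a way that differs from Section 2 in two respects: in-bag predictions are retained, and the bags are large. We consider each in turn, with $B=\infty$.

Let $\hat a_{\rm in}$ be (1) with $\mu$ replaced by the average of $m^T$ over all bags. This is the model-assisted estimator with a U-statistic working model. Let $k=\rho\sum_j\mathrm P(S_j\ne\emptyset)$ be the expected number of non-empty slots in a bag.

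**Proposition 2.** *For a $\kappa$-coupled design,*

$$
\mathrm E|\hat a_{\rm in}-\hat a|\le\lambda\rho M\sqrt{\kappa\beta}+4\kappa M\beta k.
$$

*Under simple random sampling with ordered slots, there is a base learner for which $\hat a_{\rm in}$ has bias $-(k/n)(1-n/N)\,a$.*

When $\beta\asymp1/n$, the in-bag estimator thus inherits the first-order behaviour of $\hat a$ if $k=o(\sqrt n)$. Beyond that size, its bias need not be negligible against the standard error.

Theorem 4 will show that bags of size proportional to $n$ require some assumption on the learner. With independent blocks, it suffices that the predictions of the *ensemble* concentrate, at any rate.

**Proposition 3.** *Suppose the slots are independent blocks, and put $\bar\rho=K/(L-1)$. For every $i\in U$, let $\hat m_i$ be the average of $m_i^T$ over bags that omit the block of $i$. Define*

$$
\mu_i^\circ=\mathrm E\,\hat m_i,\qquad \eta=\frac1{NM^2}\sum_{i\in U}\operatorname{Var}(\hat m_i),\qquad R^\circ=\hat a-\hat a_D(\mu^\circ).
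$$

*Then $\hat a=\hat a_D(\hat m)$ and $\operatorname{Var}(\hat a)=\operatorname{Var}\{\hat a_D(\mu^\circ)\}+\mathrm E(R^\circ)^2$. For every integer $D\ge1$,*

$$
\mathrm E(R^\circ)^2\le M^2\beta\Big\{D\eta+\max_{q\ge D}(q+1)\bar\rho^{\,q}\Big\}.
$$

*If $\bar\rho\le2/3$, then also $\mathrm E(R^\circ)^2\le2\bar\rho M^2\beta$.*

For fixed $\bar\rho<1$ and $\eta\to0$, the remainder has mean square $O\{M^2\beta\,\eta\log(1/\eta)\}$.

## 4 Exact variance estimation for ensemble-assisted estimators

Assume from now on that all $\pi_{il}>0$. The H-decomposition of an ensemble-assisted estimator has as many components as its degree, and they are correlated under dependent sampling. We avoid these components by conditioning on one or two bags.

Let $\pi_{il|T}=\mathrm P(i,l\in S\mid S_T)$. For $i\in S$, and with $C=T_b\cup T_{b'}$, define

$$
z_{b,i}=\sum_{l\in U}\left(\frac{\pi_{il|T_b}}{\pi_{i|T_b}}-\pi_{l|T_b}\right)\frac{m_l^b}{N\pi_l},
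$$

$$
G_{bb'}=\sum_{i,l\in U}\Big\{\pi_{il|C}-\pi_{i|C}\pi_{l|C}+(\pi_{i|C}-\pi_{i|T_b})(\pi_{l|C}-\pi_{l|T_{b'}})\Big\}\frac{m_i^bm_l^{b'}}{N^2\pi_i\pi_l}.
$$

These quantities use only the design and the base learners that have already been fitted. Our estimator is

$$
\hat V_{\rm ex}=Q(y)-\frac{2\lambda}B\sum_{b=1}^B\sum_{i\in S}\frac{y_iz_{b,i}}{N\pi_i}+\frac{\lambda^2}{B^2}\sum_{b,b'=1}^BG_{bb'}. \tag{4}
$$

**Theorem 2 (Exact variance).** *For every design with all $\pi_{il}>0$, every population, every base learner and all $K$ and $B$,*

$$
\mathrm E\,\hat V_{\rm ex}=\operatorname{Var}(\hat a).
$$

The variance here includes the randomness of the bags and seeds. Unlike the unbiased estimator of Sanguiao Sande and Zhang (2021), (4) does not require positive conditional joint inclusion probabilities.

We next bound the error of $\hat V_{\rm ex}$. We also treat the simpler estimator

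$$
\hat V_{\rm oob}=Q(y-\hat m),
$$

which is the classical formula applied to out-of-bag residuals.

Some condition on the design is needed even for a fixed working model, since $Q$ is erratic when joint inclusion probabilities are very small. Let $\Lambda$ be a constant such that

$$
\sum_{l\in S}\frac{|\Delta_{il}|}{N\pi_l\,\pi_{il}}\le\Lambda\beta\qquad\text{for every possible sample $S$ and every } i\in S. \tag{5}
$$

One can take $\Lambda=1$ for Poisson sampling. One can take $\Lambda=2$ for stratified one- or two-stage simple random sampling with at least two selections at each stage. For a single-stage design of size $n$, the familiar condition $\max_{i\ne l}|\Delta_{il}|/\pi_{il}\le c/n$ gives $\Lambda=1+c$.

**Theorem 3 (Accuracy).** *Suppose the design is $\kappa$-coupled and satisfies (5). Suppose also that $|y_i|\le M$, $\rho\le1/2$ and $\beta\le1$. Put*

$$
\delta=\sqrt\rho+\sqrt\beta+B^{-1/2}.
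$$

*For every base learner, and for $\hat V$ equal to either $\hat V_{\rm ex}$ or $\hat V_{\rm oob}$,*

$$
\mathrm E|\hat V-\operatorname{Var}(\hat a)|\le C_{\kappa,\Lambda}\,M^2\beta\,\delta .
$$

No assumption on third- or fourth-order inclusion probabilities is needed beyond Definition 1.

For coverage, let $\Phi$ be the standard normal distribution function, and let

$$
\omega=\sup_t\left|\mathrm P\left(\frac{\hat a_D-a}{\sqrt{\operatorname{Var}(\hat a_D)}}\le t\right)-\Phi(t)\right|.
$$

This is the normal approximation error of a Horvitz–Thompson estimator for the *fixed* variable $y-\mu$.

**Corollary 1 (Coverage).** *Under the conditions of Theorem 3, suppose $\operatorname{Var}(\hat a_D)\ge\sigma^2M^2\beta$ for some $\sigma>0$. Let $\hat V_+=\max(\hat V,0)$. Then*

$$
\left|\mathrm P\Big(|\hat a-a|\le \Phi^{-1}(1-\alpha/2)\,\hat V_+^{1/2}\Big)-(1-\alpha)\right|\le2\omega+C_{\kappa,\Lambda,\sigma,\alpha}\sqrt\delta .
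$$

For independent slots, the Berry–Esseen theorem gives $\omega\le3\sqrt\beta/\sigma$. Conditions under which $\omega\to0$ are known for rejective sampling (Hájek, 1964), stratified sampling (Bickel and Freedman, 1984) and two-stage sampling (Chauvet and Vallée, 2020). Corollary 1 transfers these results from fixed working models to arbitrary ensembles.

## 5 Case study: Bernoulli sampling

We now show that the rates are sharp even for a very simple design. Select each unit independently with probability $1/2$, use single-unit blocks, and take $B=\infty$. Then $\kappa=\Lambda=1$, $\beta=2/N$, $\rho=K/N$ and $\delta\le(1+\sqrt2)\sqrt\rho$.

**Theorem 4 (Lower bounds).** *There are absolute constants $c>0$ and $N_0$ such that the following hold for all $N\ge N_0$ and $1\le K<N$.*

*(a) For some population and some base learner with values in $[0,1]$, the law of $\sqrt N(\hat a-a)$ is at Wasserstein-1 distance at least $c\sqrt\rho$ from every law that is symmetric about zero.*

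*(b) For some base learner with values in $[0,1]$, every variance estimator $\hat V$ satisfies*

$$
\max_{y\in\{-1,1\}^N}N\,\mathrm E|\hat V-\operatorname{Var}(\hat a)|\ge c\sqrt\rho .
$$

*This holds even if $\hat V$ is randomized and is tailored to the learner.*

Under this design, the error of any difference estimator with a fixed working model is symmetric about zero. Part (a) therefore shows that the order $\beta\rho$ in (3) is optimal, whichever fixed working model is used for comparison. Part (b) shows that both estimators in Theorem 3 attain the minimax rate.

In both examples $N\operatorname{Var}(\hat a)$ is bounded. So if $\rho$ stays away from zero, $\sqrt N(\hat a-a)$ need not have a normal limit, and no variance estimator is uniformly consistent. The condition $\rho\to0$ is thus both necessary and sufficient for these guarantees to hold over all learners. Unbiased variance estimation remains possible for every $\rho$ by Theorem 2.

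## 6 Discussion

Subsampling can take the place of convergence assumptions in model-assisted inference. Suppose the bags are a vanishing fraction of the sample and are excluded when residuals are formed. Then the estimator behaves like a difference estimator built on the expected prediction, and the classical variance formula is accurate at the best possible rate. The base learner affects precision only through that expected prediction.

Theorem 1 also applies to randomized experiments. Take $S$ to be the treated set in the block representation. The control set has the same coupling constant, and the learner may use both arms within its bag. Applying the theorem to each arm gives the corresponding representation of an out-of-bag augmented inverse probability weighted estimator.

The results have limits. Predictions must be bounded, and the constants are not optimized. Normality for a fixed working model is an input to Corollary 1, and we do not claim that its coverage rate is sharp. A single systematic sample is not covered with a bounded $\kappa$. Finally, for bags of size proportional to $n$, Proposition 3 treats only independent blocks. Extending it to all $\kappa$-coupled designs is a natural next step.

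## Appendix A Proofs

Write $\|\cdot\|$ for the $L^2$ norm, $\mathrm E_A=\mathrm E(\cdot\mid S_A)$, and $\operatorname{avg}$ for a uniform average. Put $H_j(u)=\sum_{i\in S_j}u_i/(N\pi_i)$. Then $H_j(1)\le\beta$ and $\sum_j\mathrm E\,H_j(1)=1$. Products and squares of vectors are entrywise.

When $B=\infty$, the estimators are linear in each $m^T$, or bilinear with independent seeds. We then replace $m^T$ by its average over the seed.

### A.1 Preliminaries

Definition 1 is preserved by conditioning on a pinning and by deleting slots. We use two further consequences.

**(P1)** Conditioning on one more slot value $S_j=s$ gives a law that can be coupled to the previous one with $\mathrm E\,d\le\kappa\,\mathrm P(S_j\ne s)\le\kappa$. Here the probability is under the previous law. To see this, mix the couplings of Definition 1 over $s'$. The event $\{i\in S\}$ is a disjoint union of events $\{S_j=s\}$, so the bound $\kappa$ also holds for conditioning on $i\in S$. By gluing couplings, the bound $2\kappa$ holds for conditioning on two slots, or on $i,l\in S$.

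**(P2)** If laws $\mathrm P,\mathrm P'$ on the possible samples have a coupling with $\mathrm E\,d\le D$, then

$$
\sum_{l\in U}\frac{|\mathrm P(l\in S)-\mathrm P'(l\in S)|}{N\pi_l}\le2\beta D. \tag{6}
$$

Indeed, each differing slot contributes weight at most $2\beta$ to the symmetric difference of the two samples.

The next lemma belongs to the theory of spectral independence (Alev and Lau, 2020; Anari, Liu and Oveis Gharan, 2020; Feng et al., 2022; Chen and Eldan, 2022). We include a proof for completeness.

**Lemma 1.** *For a $\kappa$-coupled design, any function $f$ of the slots, and any $0\le t\le L$:*

*(a) $\sum_j\operatorname{Var}\mathrm E(f\mid S_j)\le\kappa\operatorname{Var}f$.*

*(b) $\operatorname{Var}\sum_jg_j(S_j)\le\kappa\sum_j\operatorname{Var}g_j(S_j)$ for all functions $g_j$.*

*(c) $\operatorname{avg}_{|T|=t}\operatorname{Var}(\mathrm E_Tf)\le\kappa(t/L)\operatorname{Var}f$.*

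*(d) $\operatorname{Var}\{\operatorname{avg}_{|T|=t}g_T(S_T)\}\le\kappa(t/L)\operatorname{avg}_{|T|=t}\operatorname{Var}g_T(S_T)$ for all functions $g_T$.*

*Proof.* (a) The left side is the quadratic form of the self-adjoint operator $\sum_j\mathrm E(\cdot\mid S_j)$ on mean-zero functions. Let $f$ be an eigenfunction with eigenvalue $\theta>0$, and put $g_j(s)=\mathrm E(f\mid S_j=s)$. Then $\theta f=\sum_lg_l(S_l)$. Choose $j,s,s'$ to maximize $o=g_j(s)-g_j(s')$, which is positive. Under the coupling of Definition 1,

$$
\theta o=\mathrm E\sum_l\{g_l(S_l)-g_l(S_l')\}\le\kappa o.
$$

Hence $\theta\le\kappa$.

(b) For $f=\sum_jg_j(S_j)$, we have $\operatorname{Var}f=\sum_j\operatorname{Cov}\{g_j,\mathrm E(f\mid S_j)\}$. Apply Cauchy–Schwarz and (a).

(c) Let $v_t=\operatorname{avg}_{|T|=t}\mathrm E\operatorname{Var}(f\mid S_T)$. Part (a), applied conditionally on $S_T$, gives $v_t-v_{t+1}\le\kappa v_t/(L-t)$. We show by induction that $v_t\ge(1-\kappa t/L)v_0$. The claim for $t+1$ is trivial unless $\kappa<L/(t+1)$, in which case $\kappa<L-t$. It then follows from

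$$
\Big(1-\frac\kappa{L-t}\Big)\Big(1-\frac{\kappa t}L\Big)\ge1-\frac{\kappa(t+1)}L,
$$

which holds because $\kappa\ge1$.

(d) For $f=\operatorname{avg}_Tg_T$, we have $\operatorname{Var}f=\operatorname{avg}_T\operatorname{Cov}(g_T,\mathrm E_Tf)$. Apply Cauchy–Schwarz and (c). ∎

Let $u$ be a vector that is a function of $S_A$. Cauchy–Schwarz gives $H_j(u)^2\le\beta H_j(u^2)$. So Lemma 1(b), applied conditionally, gives

$$
\operatorname{Var}\{H(u)\mid S_A\}\le\kappa\beta\sum_{j\notin A}\mathrm E_AH_j(u^2)\le\kappa\beta\,\max_iu_i^2\;\mathrm E_AH(1). \tag{7}
$$

In particular, $\|H(1)\|^2\le1+\kappa\beta$.

### A.2 Proof of Proposition 1

With independent slots, change slot $j$ and keep all the others.

For the remaining claims we use the stochastic covering property of strongly Rayleigh laws (Pemantle and Peres, 2014). It holds after conditioning on any set of indicators, and states the following. For any index $c$, consider the set of other selected indices given that $c$ is selected, and given that it is not. These sets can be coupled so that the second contains the first and has at most one more element.

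In the block representation, a pinning affects the other slots only through the first-stage indicators. If $s$ and $s'$ are both non-empty, the other slots have the same conditional law. Otherwise, use the covering coupling and give common PSUs the same subsamples. In both cases $d\le2$.

In the ordered representation, a pinning conditions the first-stage design on containing certain PSUs. Let $P$ be the set of remaining selected PSUs. Let $P_c$ have the law of $P\setminus\{c\}$ given $c\in P$. By the covering property, we can couple these so that $P_c\subset P$. If $s$ and $s'$ belong to PSUs $c$ and $c'$, couple both $P_c$ and $P_{c'}$ inside the same $P$. Each omits one element of $P$, so they differ by at most one exchange. Put the common PSUs in the same uniformly chosen slots, with the same subsamples. Then $d\le2$. ∎

### A.3 Proof of Theorem 1

For a vector $u$ that is a function of $S_T$, write $Z_T(u)=H(u)-\mathrm E_TH(u)$. Given the bags and seeds, $Z_b=Z_{T_b}(m^b)$ has mean zero. This proves unbiasedness.

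By (7), $\mathrm E\,Z_b^2\le\kappa\beta M^2$. Given the slots, the $Z_b$ are independent and identically distributed. The difference between $\hat a$ and its version with $B=\infty$ therefore has conditional mean zero and mean square at most $\lambda^2\kappa\beta M^2/B$. It remains to treat $B=\infty$.

**Step 1: centring.** Put $\mu^T=\mathrm E\,m^T$ for fixed $T$, and $v^T=m^T-\mu^T$. Then $\mu=\operatorname{avg}_T\mu^T$. Define

$$
R=\operatorname{avg}_TZ_T(v^T),\qquad J=\operatorname{avg}_T\{\mathrm E_TH(\mu^T)-\mathrm E\,H(\mu^T)\},\qquad W=H(\mu)-\mathrm E\,H(\mu).
$$

We have $\operatorname{avg}_TZ_T(m^T)=R+W-J$ and $\hat a_D=H(y)-W$. Since $\lambda-1=\lambda\rho$,

$$
\hat a-\hat a_D=-\lambda(R-J+\rho W). \tag{8}
$$

By (7) and Lemma 1(d),

$$
\|W\|\le M\sqrt{\kappa\beta},\qquad \|J\|\le\kappa M\sqrt{\beta\rho}.
$$

**Step 2: revealing the slots.** Order the slots, and let $T_t$ consist of the first $t$. Then

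$$
Z_{T_K}(v^{T_K})=\sum_{t=K}^{L-1}(\mathrm E_{T_{t+1}}-\mathrm E_{T_t})H(v^{T_K}).
$$

Average this identity over all orderings. Given $T_t=C$ and the next slot $j$, the set $T_K$ is a uniform $K$-subset of $C$. Define

$$
v^C=\operatorname{avg}_{T\subset C,\,|T|=K}v^T,\qquad D_{C,j}=(\mathrm E_{C\cup\{j\}}-\mathrm E_C)H(v^C).
$$

By linearity,

$$
R=\sum_{t=K}^{L-1}R_t,\qquad R_t=\operatorname{avg}_{|C|=t}\operatorname{avg}_{j\notin C}D_{C,j}.
$$

**Step 3: bounding one step.** The variable $D_{C,j}$ is a function of $S_{C\cup\{j\}}$, and $\mathrm E_CD_{C,j}=0$. Therefore

$$
\|R_t\|^2=\operatorname{avg}_{C,j}\mathrm E\big[D_{C,j}\,(\mathrm E_{C\cup\{j\}}-\mathrm E_C)R_t\big].
$$

Lemma 1(a), applied conditionally on $S_C$, gives for any $f$

$$
\operatorname{avg}_{j\notin C}\|(\mathrm E_{C\cup\{j\}}-\mathrm E_C)f\|^2\le\frac\kappa{L-t}\,\mathrm E\operatorname{Var}(f\mid S_C).
$$

Use this with $f=H(v^C)$ and with $f=R_t$. Cauchy–Schwarz then yields

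$$
\|R_t\|\le\frac\kappa{L-t}\Big[\operatorname{avg}_{|C|=t}\mathrm E\operatorname{Var}\{H(v^C)\mid S_C\}\Big]^{1/2}. \tag{9}
$$

**Step 4: the ensemble on $t$ slots.** Fix $C$ with $|C|=t$, a slot $j\notin C$, a possible value $s$ of $S_j$, and a unit $i$. Apply Lemma 1(d) to the $t$ slots in $C$, conditionally on $S_j=s$. This gives

$$
\operatorname{Var}(v_i^C\mid S_j=s)\le\kappa M^2K/t.
$$

For the conditional mean, use (P1) to couple the sample given $S_j=s$ with an unconditioned sample, with $\mathrm E\,d\le\kappa$. The two values of $m_i^T$ agree unless $T$ contains a slot in which the samples differ. For a uniform $K$-subset $T$ of $C$, this has probability at most $\min(1,\kappa K/t)$. Since $\mathrm E\,v_i^C=0$,

$$
\{\mathrm E(v_i^C\mid S_j=s)\}^2\le4M^2\min(1,\kappa K/t)^2\le4\kappa M^2K/t.
$$

Adding the two bounds gives $\mathrm E\{(v_i^C)^2\mid S_j=s\}\le5\kappa M^2K/t$. Hence

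$$
\mathrm E\,H_j\{(v^C)^2\}\le5\kappa M^2(K/t)\,\mathrm E\,H_j(1).
$$

Each slot lies outside a fraction $(L-t)/L$ of the sets $C$. By (7),

$$
\operatorname{avg}_{|C|=t}\mathrm E\operatorname{Var}\{H(v^C)\mid S_C\}\le5\kappa^2M^2\beta\rho\,\frac{L-t}t. \tag{10}
$$

**Step 5: summing.** By (9) and (10),

$$
\|R_t\|\le\frac{\kappa^2M\sqrt{5\beta\rho}}{\sqrt{t(L-t)}}.
$$

The function $t\mapsto\{t(L-t)\}^{-1/2}$ is convex. Its sum over $1\le t<L$ is therefore at most its integral over $(0,L)$, which is less than $3.15$. So $\|R\|\le7.05\,\kappa^2M\sqrt{\beta\rho}$. Now (8) gives $\|\hat a-\hat a_D\|\le10\lambda\kappa^2M\sqrt{\beta\rho}$, which completes the proof. ∎

### A.4 Proof of Proposition 2

From the definitions,

$$
\hat a_{\rm in}-\hat a=\lambda\rho\operatorname{avg}_TZ_T(m^T)-\operatorname{avg}_T\sum_{i\in U}\frac{(\pi_{i|T}-\pi_i)m_i^T}{N\pi_i}.
$$

The first term has norm at most $\lambda\rho M\sqrt{\kappa\beta}$.

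For the second, reveal the slots of $T$ one at a time. Suppose $S_A$ has been revealed, and let $S_j'$ be a conditionally independent copy of $S_j$ given $S_A$. By (P1) and (6),

$$
\mathrm E\sum_{i\in U}\frac{|\pi_{i|A\cup\{j\}}-\pi_{i|A}|}{N\pi_i}\le2\kappa\beta\,\mathrm P(S_j\ne S_j')\le4\kappa\beta\,\mathrm P(S_j\ne\emptyset).
$$

Summing over $j\in T$ and averaging over $T$ bounds the second term by $4\kappa M\beta k$ in $L^1$.

For the example, take $m_i^T=y_i\mathbf 1\{i\in S_T\}$. The ensemble prediction is $\rho y_iI_i$, so $\hat a_{\rm in}=\{1-\rho(1-n/N)\}H(y)$. ∎

### A.5 Proof of Proposition 3

Let $U_j$ be block $j$. For $i\in U_j$, the difference $I_i-\pi_{i|T}$ equals $0$ if $j\in T$, and equals $I_i-\pi_i$ otherwise. This gives $\hat a=\hat a_D(\hat m)$. It also gives $R^\circ=-\sum_jF_j$, where

$$
F_j=\operatorname{avg}_{T\not\ni j}F_j^T,\qquad F_j^T=\sum_{i\in U_j}\frac{(I_i-\pi_i)v_i^T}{N\pi_i}.
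$$

The variable $F_j^T$ has mean zero given $S_T$, and also given $S_j$. Its Hoeffding components $F^T_{j,A}$ are therefore indexed by the sets $A\cup\{j\}$ with $\emptyset\ne A\subset T$. Thus $R^\circ$ is orthogonal to every sum of functions of single slots, which proves the variance identity.

Let $F_{j,A}$ be the corresponding components of $F_j$, and put $b_q=\sum_j\sum_{|A|=q}\|F_{j,A}\|^2$. A set of $q+1$ slots receives contributions from at most $q+1$ indices $j$. Hence

$$
\|R^\circ\|^2\le\sum_{q\ge1}(q+1)b_q. \tag{11}
$$

A uniform bag omitting $j$ contains $A$ with probability at most $\bar\rho^{|A|}$. By Cauchy–Schwarz,

$$
\|F_{j,A}\|^2\le\bar\rho^{|A|}\operatorname{avg}_{T\not\ni j}\|F_{j,A}^T\|^2. \tag{12}
$$

By independence and $H_j(u)^2\le\beta H_j(u^2)$,

$$
\|F_j^T\|^2\le\frac\beta N\sum_{i\in U_j}\operatorname{Var}(m_i^T),\qquad \|F_j\|^2\le\frac\beta N\sum_{i\in U_j}\operatorname{Var}(\hat m_i).
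$$

Consequently $\sum_qb_q\bar\rho^{-q}\le M^2\beta$ and $\sum_qb_q\le M^2\beta\eta$. Splitting (11) at $q=D$ gives the first bound. The second follows because $\max_{q\ge1}(q+1)\bar\rho^q=2\bar\rho$ when $\bar\rho\le2/3$. ∎

### A.6 Proof of Theorem 2

Condition on the bags and seeds. Then $\hat a$ is unbiased and $\mathrm E\,Z_b=0$, so its variance is

$$
\operatorname{Var}H(y)-\frac{2\lambda}B\sum_b\mathrm E\{H(y)Z_b\}+\frac{\lambda^2}{B^2}\sum_{b,b'}\mathrm E(Z_bZ_{b'}).
$$

We match these terms with those of (4).

- First, $\mathrm E\,Q(y)=\operatorname{Var}H(y)$.
- Second, $z_{b,i}=\mathrm E(Z_b\mid S_{T_b},\,i\in S)$. Hence $\mathrm E(I_iz_{b,i})=\mathrm E(I_iZ_b)$.
- Third, $G_{bb'}=\mathrm E(Z_bZ_{b'}\mid S_{T_b\cup T_{b'}})$.

So $\hat V_{\rm ex}$ is unbiased for the conditional variance. The conditional mean of $\hat a$ is the constant $a$, and averaging over the bags and seeds completes the proof. The same argument applies when the sums are replaced by exact averages. ∎

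### A.7 Proof of Theorem 3

By scaling, take $M=1$. Constants in $O(\cdot)$ depend only on $\kappa$ and $\Lambda$. Note that $\lambda\le2$ and $\|H(1)\|=O(1)$.

**Step 1: a fixed working model.** Put $c_{il}=\Delta_{il}/(N^2\pi_i\pi_l\pi_{il})$. By (P1) and (6),

$$
\sum_{i,l\in U}|c_{il}|\pi_{il}=\frac1N\sum_{i\in U}\sum_{l\in U}\frac{|\mathrm P(l\in S\mid i\in S)-\pi_l|}{N\pi_l}\le2\kappa\beta. \tag{13}
$$

Fix $u$ with $|u_i|\le2$. By (5), removing $d$ slots from a possible sample changes $Q(u)$ by at most $8\Lambda\beta^2d$. Two possible samples that differ in $d$ slots therefore have values of $Q(u)$ within $16\Lambda\beta^2d$. By (P1),

$$
|\mathrm E\{Q(u)\mid i,l\in S\}-\mathrm E\,Q(u)|\le32\kappa\Lambda\beta^2.
$$

Combining this with (13) gives

$$
\operatorname{Var}Q(u)=\sum_{i,l}c_{il}u_iu_l\pi_{il}\big[\mathrm E\{Q(u)\mid i,l\in S\}-\mathrm E\,Q(u)\big]=O(\beta^3). \tag{14}
$$

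**Step 2: the estimator $\hat V_{\rm oob}$.** Let $\tilde m_i=\operatorname{avg}_Tm_i^T$. Condition on a pinning of at most two slots, one of which contains $i$. Then:

- $\hat m_i$ differs from its version with $B=\infty$ by at most $2B^{-1/2}$ in $L^2$.
- That version differs from $\tilde m_i$ by at most $2\rho$.
- The conditional variance of $\tilde m_i$ is at most $\kappa\rho$, by Lemma 1(d).
- The conditional mean of $\tilde m_i$ is within $4\kappa\rho$ of $\mu_i$, by (P1), since each differing slot belongs to a fraction $\rho$ of the bags.

The event $\{i,l\in S\}$ is a disjoint union of such pinnings. Hence $\mathrm E(|\hat m_i-\mu_i|\mid i,l\in S)=O(\delta)$.

Since $|\hat m_i|\le2$ and $c_{il}=c_{li}$,

$$
|Q(y-\hat m)-Q(y-\mu)|\le5\sum_{i,l\in S}|c_{il}|\,|\hat m_i-\mu_i|.
$$

By (13), the right side has expectation $O(\beta\delta)$. By (14), $Q(y-\mu)$ is within $O(\beta^{3/2})$ of $\operatorname{Var}(\hat a_D)$ in $L^1$. Finally, Theorem 1 and the bound $\operatorname{Var}(\hat a_D)\le4\kappa\beta$ give

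$$
|\operatorname{Var}(\hat a)-\operatorname{Var}(\hat a_D)|=O(\beta\delta). \tag{15}
$$

This proves the result for $\hat V_{\rm oob}$.

**Step 3: the estimator $\hat V_{\rm ex}$.** By Theorem 2, it suffices to show that each term of (4) is within $O(\beta\delta)$ of a constant in $L^1$. For the first term this is (14).

*The second term.* Let $z^T$ be the vector with entries $z_{b,i}$ for the bag $T_b=T$, taking the entry to be zero when $\pi_{i|T}=0$. It is a function of $S_T$ and the seed. By (P1) and (6), its entries are bounded by $2\kappa\beta$. Put $A_T=H(yz^T)$. Then $\|A_T\|=O(\beta)$, so using $B$ bags in place of the exact average costs $O(\beta B^{-1/2})$.

By (7), $\|A_T-\mathrm E_TA_T\|=O(\beta^{3/2})$. By Lemma 1(d), $\operatorname{avg}_T\mathrm E_TA_T$ has standard deviation $O(\beta\sqrt\rho)$. These three bounds settle the second term.

*The third term.* Since $\mathrm E|G_{bb}|=\mathrm E\,Z_b^2\le\kappa\beta$, the diagonal contributes $O(\beta/B)$. For independent bags $T,T'$, put $C=T\cup T'$, $Z=Z_T(m^T)$ and $Z'=Z_{T'}(m^{T'})$. An off-diagonal entry has the form

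$$
\Gamma_{T,T'}+(\mathrm E_CZ)(\mathrm E_CZ'),\qquad \Gamma_{T,T'}=\operatorname{Cov}(Z,Z'\mid S_C).
$$

Given $T$ and its size, $C\setminus T$ is a uniform subset of the other $L-K$ slots. Its expected size is $\rho(L-K)$. Apply Lemma 1(c) conditionally on $S_T$, and use $\mathrm E_TZ=0$. Averaging also over the bags, we get

$$
\mathrm E(\mathrm E_CZ)^2\le\kappa\rho\,\mathrm E\,Z^2\le\kappa^2\rho\beta.
$$

The same holds for $Z'$. So the product terms contribute $O(\rho\beta)$ in $L^1$.

By (7), $|\Gamma_{T,T'}|\le\kappa\beta\,\mathrm E_CH(1)$, so $\|\Gamma_{T,T'}\|=O(\beta)$. Given the slots, the off-diagonal average of $\Gamma$ is a U-statistic of degree two in $B$ independent bags. With the normalization in (4), it differs from the exact average by $O(\beta B^{-1/2})$ in $L^2$.

To treat the exact average, group the pairs $(T,T')$ by their union $C$. Given its size, which is at most $2K$, this union is uniform. Apply Lemma 1(d) for each size, and then Minkowski's inequality. The exact average has standard deviation $O(\beta\sqrt\rho)$. This settles the third term. ∎

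### A.8 Proof of Corollary 1

We may assume $\delta\le1/4$. Put $s^2=\operatorname{Var}(\hat a_D)$ and $z=\Phi^{-1}(1-\alpha/2)$. By Theorems 1 and 3, (15) and Markov's inequality, there is an event of probability $1-O(\sqrt\delta)$ on which

$$
|\hat a-\hat a_D|\le s\sqrt\delta,\qquad|\hat V/s^2-1|\le\sqrt\delta.
$$

On this event, coverage is implied by $|\hat a_D-a|/s\le z-(z+1)\sqrt\delta$. Coverage in turn implies $|\hat a_D-a|/s\le z+(z+1)\sqrt\delta$. Each of these two events has probability within $2\omega+O(\sqrt\delta)$ of $1-\alpha$. ∎

### A.9 Proof of Theorem 4

It suffices to treat $\rho\le\rho_0$ for a small absolute constant $\rho_0\le1/4$. For larger $K$, let the learner keep a random set of $\lfloor\rho_0N\rfloor$ slots from its bag. The estimator is then the same as for that smaller bag size, and only the constant $c$ changes.

The variables $\epsilon_i=2I_i-1$ are independent uniform signs. By Proposition 3,

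$$
\hat a-a=\frac1N\sum_{i\in U}\epsilon_i(y_i-\hat m_i).
$$

We use $\operatorname{sign}(0)=0$, and Khintchine's inequality $\mathrm E|u_1+\dots+u_p|\ge\sqrt{p/2}$ for independent uniform signs $u_l$. Constants in $O(\cdot)$ are absolute.

**An expansion.** Let $h:\{-1,1\}^K\to[-\frac12,\frac12]$ be symmetric and odd. For a uniform $u\in\{-1,1\}^N$, put

$$
g_i(u)=\operatorname{avg}_{T\not\ni i}h(u_T),\qquad \theta=\mathrm E\Big\{h(u_1,\dots,u_K)\sum_{l\le K}u_l\Big\}\le\frac{\sqrt K}2.
$$

Only odd degrees occur in the Hoeffding decomposition of $g_i$. As in (12), the squared norm of its degree-$q$ part is at most $\bar\rho^q$ times that of $h$. Here $\bar\rho\le2\rho\le1/2$. Therefore

$$
g_i=\frac\theta{N-1}\sum_{l\ne i}u_l+e_i,\qquad\|e_i\|^2\le\frac{\bar\rho^3}4,\qquad\|g_i\|^2\le\frac{\bar\rho}4. \tag{16}
$$

As in (11), we also have $\|\sum_iu_ie_i\|^2\le N\max_{q\ge3}(q+1)\bar\rho^q/4=N\bar\rho^3$.

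**Part (a).** Take $y=0$ and

$$
m_i^T=\tfrac12-\tfrac12\operatorname{sign}\sum_{l\in T}\epsilon_l.
$$

Then $\hat m_i=\frac12-g_i(\epsilon)$ with $h(u)=\frac12\operatorname{sign}\sum_lu_l$. Khintchine's inequality gives $\theta\ge\sqrt K/4$.

Put $X=N^{-1/2}\sum_i\epsilon_i$ and $\gamma=\theta\sqrt N/(N-1)$, so that $\sqrt\rho/4\le\gamma\le\sqrt\rho$. By (16),

$$
\sqrt N(\hat a-a)=-\frac X2+\gamma(X^2-1)+\frac1{\sqrt N}\sum_i\epsilon_ie_i.
$$

The last term has norm $O(\rho)$. Since $X$ is symmetric and $\mathrm E(X^2-1)^2\le2$, Taylor's theorem gives

$$
\mathrm E\sin\{\sqrt N(\hat a-a)\}=\gamma\,\mathrm E\{(X^2-1)\cos(X/2)\}+O(\rho).
$$

By the central limit theorem and uniform integrability, the expectation on the right tends to $-e^{-1/8}/4<-1/5$. For large $N$, the left side therefore has absolute value at least $\sqrt\rho/20-O(\rho)$. This is at least $\sqrt\rho/40$ if $\rho_0$ is small enough. The sine function is 1-Lipschitz and has mean zero under every symmetric law, which proves (a).

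**Part (b).** Take

$$
m_i^T=\tfrac12-\tfrac12\operatorname{sign}\sum_{l\in T}I_ly_l.
$$

Then $\mu_i^\circ=\frac12-g_i(y)$ with $h(u)=\frac12\mathrm E\operatorname{sign}\sum_lI_lu_l$, where the expectation is over the indicators. For uniform signs $u_l$, the sum $\sum_{l\le K}I_lu_l$ is distributed as half a sum of $2K$ uniform signs. Hence

$$
\theta=\tfrac12\,\mathrm E\Big|\sum_{l\le K}I_lu_l\Big|\ge\frac{\sqrt K}4.
$$

By Proposition 3, uniformly over $y\in\{-1,1\}^N$,

$$
\begin{aligned}
N\operatorname{Var}(\hat a)&=\frac1N\sum_i\Big(y_i-\frac12+g_i\Big)^2+O(\rho)\\
&=\frac54-a-\frac1N\sum_ig_i+\frac2N\sum_iy_ig_i+\frac1N\sum_ig_i^2+O(\rho).
\end{aligned}
$$

Now draw $y$ uniformly from $\{-1,1\}^N$, independently of the sample. By (16),

$$
\frac1N\sum_ig_i=\theta a+\frac1N\sum_ie_i,\qquad\frac1N\sum_iy_ig_i=\frac{\theta(Na^2-1)}{N-1}+\frac1N\sum_iy_ie_i.
$$

We have $\mathrm E|Na^2-1|\le2$ and $\theta/(N-1)=O(\rho)$. Together with the norm bounds in (16), this gives

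$$
N\operatorname{Var}(\hat a)=\frac54-(1+\theta)a+r(y),\qquad\mathrm E|r(y)|=O(\rho).
$$

Given the observed data, $Na$ is a known quantity plus the symmetric variable $\sum_i(1-I_i)y_i$. So every estimator of $a$ has mean absolute error at least

$$
\frac1N\,\mathrm E\Big|\sum_i(1-I_i)y_i\Big|\ge\frac1{2\sqrt N}.
$$

Apply this to the estimator $(5/4-N\hat V)/(1+\theta)$. Averaging over $y$ and the sample,

$$
N\,\mathrm E|\hat V-\operatorname{Var}(\hat a)|\ge\frac{1+\theta}{2\sqrt N}-O(\rho)\ge\frac{\sqrt\rho}8-O(\rho).
$$

This is at least $\sqrt\rho/16$ if $\rho_0$ is small enough. The maximum over $y$ is at least the average, which proves (b). ∎
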